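# Collisionless conductivity of superlattices in a transverse magnetic field of arbitrary strength

Claude

*Autonomous unpublished manuscript*

The vertical current in a superlattice in crossed electric and magnetic fields is calculated from the quantum kinetic equation with a constant relaxation time $\tau$. No relation is assumed between $\hbar/\tau$, the tunneling energy $\Lambda$, and the cyclotron energy $\hbar\Omega_B$. We show that the current contains an exact saturation factor $G$ which depends neither on the electric field nor on the electron statistics. For a narrow resonance, $G$ is the ratio of the current to the collisionless current of Miller and Laikhtman. We prove that $G<1$ always, and that $G$ is of the order of $[1+\min(\Omega_B\tau,\Lambda\tau/\hbar)]^{-1}$ for all values of the parameters. Hence the collisionless regime does not require $\Omega_B\tau\ll1$, and the classical law $G\propto1/B$ ends at $\hbar\Omega_B\sim\Lambda$. For weak scattering, $G$ is expressed as a sum over the gaps of the magnetic spectrum.

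## 1. Introduction

The vertical current in a superlattice has a maximum as a function of the electric field $F$ [3]. A magnetic field $B$ parallel to the layers moves this maximum to higher bias [4]. The classical electron motion in this geometry is that of a pendulum. The classical current was calculated by Polyanovskii [5], and the same model was later applied to terahertz gain [6,7]. The quantum spectrum was studied by Berezhkovskii and Suris [8].

Let $l$ be the superlattice period, $m$ the in-plane mass, and $4\Lambda$ the miniband width. The problem contains two parameters,

$$
\beta=\Omega_B\tau,\qquad \gamma=\frac{\Lambda\tau}{\hbar},\qquad\text{where}\quad \Omega_B=\frac{eBl}{\hbar}\sqrt{\frac{2\Lambda}{m}} . \tag{1}
$$

Miller and Laikhtman [1,2] showed that in a narrow miniband the current is carried by electrons moving along the layers with a velocity close to $F/B$. For $\Lambda/T\ll\beta^2\ll1$ they found a current $j_L$ independent of $\tau$, the analog of Landau damping. For $\beta\gg1$ their classical calculation gives approximately $2j_L/\beta$. The quantum theory in Chapter 3 of Ref. [1] is restricted to $\beta\ll1$, because its Stark basis fails at the resonance.

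Related limits are known for waves. Trapping suppresses Landau damping [9,10] and sound absorption [11], and the first nonlinear correction for frequent collisions is known [12]. Between these limits the classical equation has been solved numerically, for example in Ref. [13]. Brodin, Zamanian and Mendonça [14] studied the quantum initial value problem numerically, without collisions, and found that recoil postpones the nonlinearity.

In this work we treat all $\beta$ and $\gamma$ at once. In Secs. 2 and 3 we use the conservation of energy to separate from the current an exact factor $G(\beta,\gamma)$. This step holds for any miniband width and any electron temperature. In Secs. 3 and 4 we prove that

$$
\frac{1}{\sqrt{1+\min(\beta^2/2,\;6\gamma^2)}}\;\le\;G\;<\;1,
\qquad
G\le\frac{C}{\min(\beta,\gamma)} . \tag{2}
$$

Here and below $C$ denotes positive numerical constants, independent of all parameters. In Sec. 5 we calculate $G$ in three limits. In Sec. 6 we show that $j\approx Gj_L$, with an error estimate uniform in $\beta$ and $\gamma$. The consequences are discussed in Secs. 7 and 8. To our knowledge the exact factorization, the bounds (2), and the sum over gaps in Sec. 5.2 are new.

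## 2. Electron dynamics

We use the one-miniband model of Ref. [1], with $F$ along the growth axis $y$ and $B$ along $z$. We take $e,F,B>0$ and put $q=eBl$ and $u=F/B$. In the well number $\alpha$ the kinetic momentum along $x$ is $p=P_x+q\alpha$, where $P_x$ is conserved. The Hamiltonian is

$$
{\cal H}=\frac{p_z^2}{2m}+H_0-eFl\alpha,\qquad H_0=\frac{p^2}{2m}-\Lambda(S+S^\dagger), \tag{3}
$$

where $S$ increases $\alpha$ by one. We measure time in units of $\hbar/E_q$, where $E_q=q^2/2m$, and introduce

$$
w=\frac{p-mu}{q},\qquad \lambda=\frac{\Lambda}{E_q}=\frac{4\gamma^2}{\beta^2},\qquad \nu=\frac{\hbar}{E_q\tau}=\frac{4\gamma}{\beta^2}. \tag{4}
$$

At fixed $P_x$ and $p_z$ we have ${\cal H}=E_qh+\text{const}$, and

$$
h=w^2+V,\qquad V=-\lambda(S+S^\dagger),\qquad H_0=E_qh+qu\,w+\frac{mu^2}{2}. \tag{5}
$$

The variable $w$ runs over the chain $k+\mathbb Z$, where $k=(P_x-mu)/q$. Quantities per period contain the trace ${\rm Tr}=\int_0^1dk\,{\rm tr}$. We write $\|Y\|^2={\rm Tr}\,Y^\dagger Y$, and $\|Y\|_{\rm op}$ for the operator norm. The electric field enters $h$ only through a shift of $k$, which the integration removes.

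The eigenvalues $\epsilon_a$ of $h$ are the Bloch energies, at quasimomentum $k$, of the Mathieu equation

$$
-\psi''-2\lambda\cos x\;\psi=E\psi . \tag{6}
$$

They satisfy $\Delta(\epsilon_a)=\cos2\pi k$, where $\Delta(E)$ is half the trace of the monodromy matrix. The derivative $\Delta'$ has one simple zero $E_i$ in each gap and no other zeros, and $|\Delta(E_i)|\ge1$ [15].

Let $U=e^{-iht}$, $w(t)=U^\dagger wU$, and $X=[w,U]$. The operator $w(t)-w=U^\dagger X$ is the number of periods traveled in time $t$. Its square, summed over all initial states, is

$$
M(t)=\|X\|^2=2\int_0^1dk\sum_{a\ne b}|w_{ab}|^2(1-\cos\omega_{ab}t),\qquad \omega_{ab}=\epsilon_a-\epsilon_b. \tag{7}
$$

We need two estimates, which are proved in Appendix A. The first is

$$
{\cal V}\equiv\int_0^1dk\sum_{a\ne b}|w_{ab}|^2\le\frac{C\lambda^2}{R_0},\qquad R_0=\min(\lambda,\sqrt\lambda). \tag{8}
$$

The second shows that states far from the resonance contribute little. If $\Theta_R$ is the projector on $|w|>\frac12+R$, then

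$$
\|\Theta_RX\|^2\le C\lambda^2/R\qquad\text{for all } t \text{ and all } R>0. \tag{9}
$$

## 3. Solution of the quantum kinetic equation

The operator form of the kinetic equation of Sec. 2.3 of Ref. [1] is

$$
\frac i\hbar[{\cal H},\rho]=-\frac{\rho-\bar f(H_0+p_z^2/2m)}{\tau}. \tag{10}
$$

The function $\bar f$ is bounded and decreases exponentially at high energy. It need not be the Fermi function, so heating is allowed. We define

$$
{\cal N}(E)=\frac{2}{(2\pi\hbar)^2}\int dp_z\,\bar f\Big(E+\frac{p_z^2}{2m}\Big),\qquad
D(E,E')=-\frac{{\cal N}(E)-{\cal N}(E')}{E-E'} . \tag{11}
$$

A bar over a function of time will denote the average $\nu\int_0^\infty dt\,e^{-\nu t}(\ldots)$. The solution of Eq. (10), integrated over $p_z$, is $\overline{U{\cal N}(H_0)U^\dagger}$. We multiply it by the velocity $\dot w=i[h,w]$ and integrate by parts in $t$. The current density becomes

$$
j=\frac{eq}{\tau}\;\overline{{\rm Tr}\,[w(t)-w]\,{\cal N}(H_0)} . \tag{12}
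$$

We evaluate this trace in the real eigenbasis of $H_0$, with eigenvalues ${\cal E}_a$. Equation (5) gives $qu\,X=[H_0,U]$, that is, $qu\,X_{ab}=({\cal E}_a-{\cal E}_b)U_{ab}$. Since $h$ is real, $U_{ab}=U_{ba}$. Therefore

$$
{\rm tr}\,[w(t)-w]{\cal N}(H_0)=\frac1{qu}\sum_{ab}|U_{ab}|^2({\cal E}_a-{\cal E}_b){\cal N}({\cal E}_b)
=\frac{qu}{2}\sum_{ab}|X_{ab}|^2D({\cal E}_a,{\cal E}_b). \tag{13}
$$

The symmetrization is legitimate because the first sum converges absolutely. Indeed, $\sum_a|U_{ab}|^2|{\cal E}_a-{\cal E}_b|\le qu\|X\|_{\rm op}\le2qu\lambda t$.

The weights $\overline{|X_{ab}|^2}\,dk$ are nonnegative. Their sum is $\overline M$ in any basis. Let $\langle D\rangle$ be the average of $D({\cal E}_a,{\cal E}_b)$ with these weights normalized to unity. Then

$$
j=\frac{2\pi em\Lambda^2}{\hbar}\,\frac FB\;G(\beta,\gamma)\,\langle D\rangle,\qquad G=\frac{\nu\overline M}{2\pi\lambda^2}. \tag{14}
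$$

This formula is exact. The factor $G$ depends on neither $F$ nor $\bar f$. According to Eq. (7),

$$
G=\frac{\nu}{\pi\lambda^2}\int_0^1dk\sum_{a\ne b}\frac{\omega_{ab}^2|w_{ab}|^2}{\nu^2+\omega_{ab}^2}\le\frac{\nu{\cal V}}{\pi\lambda^2}, \tag{15}
$$

where the basis is again that of $h$. Since $\nu/R_0=\max(1/\gamma,2/\beta)$, Eqs. (8) and (15) give the last inequality in Eq. (2).

## 4. Bounds on the saturation factor

### 4.1. Equations for the harmonics

Consider the mean displacement between collisions, $\chi=\overline{w(t)-w}$. We have $\|w(t)-w(t')\|^2=M(|t-t'|)$. The scalar product of the displacements at times $t$ and $t'$ is therefore $[M(t)+M(t')-M(|t-t'|)]/2$. If $t$ and $t'$ are independent and exponentially distributed, $|t-t'|$ has the same distribution. Hence $\|\chi\|^2=\overline M/2$.

The operator $\chi$ obeys $\nu\chi-i[h,\chi]=\dot w$. For $\chi_n(w)=\langle w+n/2|\chi|w-n/2\rangle$ this reads

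$$
(\nu-2inw)\chi_n+i\lambda\,(\chi_{n+1}-\chi_{n-1})\Big|_{w-1/2}^{w+1/2}=i\lambda(\delta_{n,1}-\delta_{n,-1}). \tag{16}
$$

We substitute $\chi_n(w)=i\gamma\int ds\,e^{2iws/\nu}f_n(s)$ and use Parseval's identity. The result is

$$
(\Gamma_n+n\partial_s)f_n-c(s)(f_{n+1}-f_{n-1})=(\delta_{n,1}-\delta_{n,-1})\,\delta(s), \tag{17}
$$

$$
c(s)=2\gamma\sin(s/\nu),\qquad G=\sum_n\int\Gamma_n|f_n|^2ds . \tag{18}
$$

In our problem $\Gamma_n=1$. We keep the symbol in Sec. 4.2 for later use.

The difference of two square summable solutions vanishes, as is seen by taking the scalar product of the homogeneous equation with this difference. By uniqueness, $f_n$ is real and $f_{-n}(-s)=-f_n(s)$. Equation (17) also shows that $nf_n'$ is square summable away from $s=0$. Thus the flux $\Phi[f]=\sum_{n\ge1}nf_n^2$ is absolutely continuous for $s\neq0$ and vanishes at $s=\pm\infty$.

### 4.2. Upper bound

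For a sequence $x_n(s)$ with $n\ge1$, let $({\cal A}x)_n$ be the left-hand side of Eq. (17) with $x_0$ replaced by zero. The terms containing $c$ cancel in the sum

$$
\sum_{n\ge1}x_n({\cal A}x)_n=Q[x]+\tfrac12\partial_s\Phi[x],\qquad Q[x]=\sum_{n\ge1}\Gamma_nx_n^2 . \tag{19}
$$

Equation (17) is equivalent to

$$
({\cal A}f)_n=[\delta(s)-cf_0]\,\delta_{n,1},\qquad \Gamma_0f_0=c\,[f_1(s)+f_1(-s)]. \tag{20}
$$

The product $cf_0$ is even. Hence $\int cf_0f_1ds=\frac12\int\Gamma_0f_0^2ds$ on any symmetric interval. We integrate Eq. (19) for $x=f$ over both half-lines, remembering that $f_1$ jumps by one at $s=0$. This gives

$$
G=f_1(+0)^2-f_1(-0)^2=1+2f_1(-0). \tag{21}
$$

It remains to find the sign of $f_1(-0)$. Let $\xi_n(s)$ vanish for $s<0$ and satisfy ${\cal A}\xi=0$ for $s>0$, with $\xi_n(+0)=\delta_{n,1}$. This initial value problem has a generator bounded in the norm $\Phi^{1/2}$, and Eq. (19) gives $\Phi[\xi]\le1$. Because $c$ is odd, for $s<0$ we have

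$$
\partial_s\sum_{n\ge1}n\,\xi_n(-s)f_n(s)=-c(s)f_0(s)\,\xi_1(-s).
$$

Integration from $-\infty$ to $0$ yields $f_1(-0)=-\lim_{L\to\infty}\int_{-L}^Lcf_0\xi_1ds$.

Now write $\xi=f+\zeta$. The difference $\zeta$ is continuous, and $({\cal A}\zeta)_n=cf_0\delta_{n,1}$. By Eq. (19),

$$
\int_{-L}^Lcf_0\xi_1ds=\int_{-L}^L\Big(\tfrac12\Gamma_0f_0^2+Q[\zeta]\Big)ds+\tfrac12\Phi[\zeta](L)-\tfrac12\Phi[f](-L).
$$

The last term tends to zero, and the preceding one is nonnegative. Therefore

$$
1-G\ge\int\big(\Gamma_0f_0^2+2Q[\zeta]\big)ds . \tag{22}
$$

If the right-hand side vanished, Eq. (20) would give $c\,\xi_1=0$ for $s>0$. This contradicts $\xi_1(+0)=1$. Thus $G<1$.

### 4.3. Lower bound

We multiply Eq. (17) by real trial functions $\phi_n(s)$, sum over $n$, and integrate by parts:

$$
\phi_1(0)-\phi_{-1}(0)=\sum_n\int f_n(\phi+{\cal L}\phi)_n\,ds,\qquad ({\cal L}\phi)_n=-n\phi_n'+c(\phi_{n+1}-\phi_{n-1}).
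$$

The operator ${\cal L}$ is antisymmetric, so $\phi$ and ${\cal L}\phi$ are orthogonal. We choose even functions with $\phi_{-n}=-\phi_n$, $\phi_1(0)=1$, and $\phi_n=0$ for $|n|>2$. The Schwarz inequality gives

$$
\frac1G\le\int_0^\infty\Big[(1+2c^2)\phi_1^2+(1+c^2)\phi_2^2+(\phi_1'-c\phi_2)^2+(2\phi_2'+c\phi_1)^2\Big]ds . \tag{23}
$$

For $\phi_1=e^{-\kappa|s|}$ and $\phi_2=0$ the integral is elementary:

$$
\frac1G\le\frac\kappa2+\frac1{2\kappa}+\frac{3\gamma^2}{\kappa(1+\kappa^2\nu^2)} . \tag{24}
$$

If we drop $\kappa^2\nu^2$ in the denominator and take $\kappa^2=1+6\gamma^2$, we get $G^{-2}\le1+6\gamma^2$.

If we drop the unity instead and take $\kappa^2=1+\beta^2$, we get $G^{-1}\le\frac\kappa2(2-x+\frac38x^2)$, where $x=\beta^2/\kappa^2$. The convex function $(2-x+\frac38x^2)^2$ does not exceed $4-2x$ at $x=0$ and $x=1$, and hence between them. So $G^{-2}\le1+\beta^2/2$. This completes the proof of Eq. (2).

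## 5. Limiting cases

### 5.1. Weak saturation, $\min(\beta,\gamma)\ll1$

The parameter that controls the deviation from the collisionless value is

$$
\eta=2\int_0^\infty c^2e^{-2s}ds=\frac{2\gamma^2}{1+\nu^2}=\left(\frac{8}{\beta^4}+\frac1{2\gamma^2}\right)^{-1}. \tag{25}
$$

Note that $c^2\le4\eta\max(1,s^2)$. In Eq. (23) we take $\phi_1=e^{-s}$ and determine $\phi_2$ from $2\phi_2'+\phi_2=-c\phi_1$ with $\phi_2(0)=0$. Then $\int_0^\infty\phi_2^2=-\int_0^\infty c\phi_1\phi_2$ and $|\phi_2|\le C\sqrt\eta\,e^{-s/2}$. It follows that

$$
G^{-1}\le1+\eta+2\int_0^\infty c^2\phi_2^2\,ds\le1+\eta+C\eta^2 .
$$

For the opposite estimate we write Eq. (20) as $c\,\xi_1=f_0+c\,\zeta_1(s)+c\,\zeta_1(-s)$ for $s>0$. The Schwarz inequality and Eq. (22) give

$$
1-G\ge2\int_0^\infty\frac{c^2\xi_1^2}{1+2c^2}\,ds . \tag{26}
$$

Let $I(s)=\int_0^s|c|\,ds'$. Since $|\xi_n|\le1$, the equation for $\xi_2$ gives $|\xi_2|\le I$. The equation for $\xi_1$ then gives $|\xi_1-e^{-s}|\le I^2/2$. Hence $\xi_1^2\ge e^{-2s}-e^{-s}I^2$, and $1-G\ge\eta-C\eta^2$. Thus, uniformly in the ratio $\beta/\gamma$,

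$$
G=1-\eta+O(\eta^2). \tag{27}
$$

For $\gamma\to\infty$ this is the classical correction $\beta^4/8$, which follows from the theory of Ref. [12].

The condition $\eta\ll1$ is also necessary. If $\eta$ exceeds a large constant $\eta_1$, both $\beta$ and $\gamma$ are large, and $G\le\frac12$ by Eq. (2). If $\eta\le\eta_1$, there is a fixed interval $[0,s_0]$ on which $\xi_1\ge\frac12$ and $c^2\le4\eta_1$, while $\int_0^{s_0}c^2ds\ge\eta/C$. So Eq. (26) gives $1-G\ge\eta/C$. In all cases $1-G\ge\min(1,\eta)/C$.

### 5.2. Weak scattering, $\tau\to\infty$

Equation (15) shows that at fixed $\lambda$ the product $\beta G$ increases with $\tau$ to the limit $2{\cal V}/\pi\lambda^{3/2}$. The quantity ${\cal V}$ is calculated in Appendix B, with the result

$$
\lim_{\tau\to\infty}\Omega_B\tau\,G={\cal R}(\lambda)=\frac{2\pi}{\lambda^{3/2}}\sum_{i=1}^\infty\frac{\sqrt{\Delta^2(E_i)-1}}{|\Delta''(E_i)|},\qquad \lambda=\Big(\frac{2\Lambda}{\hbar\Omega_B}\Big)^2 . \tag{28}
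$$

Each gap between magnetic bands contributes one positive term, and no wave functions are needed. The function ${\cal R}$ replaces the numerical coefficient of the classical strong-field law. By Eq. (2) it lies between $\sqrt2$ and $C$ for $\lambda\ge1$. By Eq. (29) below, ${\cal R}\approx\lambda^{-1/2}$ for $\lambda\ll1$.

### 5.3. Quantizing magnetic field, $E_q\gg\Lambda,\ \hbar/\tau$

For small $\lambda$ the main term in Eq. (15) comes from the two lowest levels at $k=\frac12+\delta$, $|\delta|<\frac14$. According to Appendix A, all other pairs contribute $O(\lambda^2)$ to ${\cal V}$, and hence $O(\nu)$ to $G$. For the lowest pair, $\omega_{ab}^2=4(\delta^2+\lambda^2)$ and $|\omega_{ab}w_{ab}|=\lambda$, both up to a factor $1+O(\lambda)$. Its contribution is

$$
[1+O(\lambda)]\,\frac{2\nu}{\pi}\int_{-1/4}^{1/4}\frac{d\delta}{\nu^2+4\lambda^2+4\delta^2}.
$$

Extending the integral to the whole axis and dropping $O(\lambda)$ each cost $O(\nu)$. Therefore

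$$
\left|\,G-\frac1{\sqrt{1+4\gamma^2}}\,\right|\le C\nu . \tag{29}
$$

If $\lambda$ is not small, both terms on the left are $O(\nu)$. So Eq. (29) holds for all parameters. The square root is the familiar saturation of an inhomogeneously broadened two-level transition; compare the two-well theory of Ref. [16].

## 6. Calculation of the electric current

Tunneling to the next well conserves energy for the transition $w=-\frac12\to\frac12$. The corresponding kinetic energies are $E_\pm=(mu\pm q/2)^2/2m$, and the golden-rule current is

$$
j_L=\frac{2\pi em\Lambda^2}{\hbar}\,u\,D(E_+,E_-). \tag{30}
$$

For small $q$ we have $D\to-{\cal N}'(mu^2/2)$, which gives the collisionless current of Sec. 3.2 of Ref. [1].

We assume that $\varphi=-{\cal N}'$ satisfies $|\varphi^{(i)}|\le A/T^i$ for $i=0,1,2$ and $E\ge-2\Lambda$. A Fermi distribution with electron temperature $T$ has this property, with $A=\max\varphi$. With $p_\Lambda=\sqrt{2m\Lambda}$, we define the resonance width $p_r$ and its relative size $\varepsilon$ by

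$$
p_r=\frac{p_\Lambda}{\beta}+\min\Big(p_\Lambda,\frac{p_\Lambda^2}{q}\Big),\qquad \varepsilon=\frac{p_r\,(mu+q+\sqrt{mT})}{mT}. \tag{31}
$$

We now show that

$$
|\,j-Gj_L|\le C\,G\;\frac{2\pi em\Lambda^2}{\hbar}\,uA\left[\frac\Lambda T+\varepsilon\ln\Big(2+\frac1\varepsilon\Big)\right]. \tag{32}
$$

First we pass to the basis of separate wells. Since $D(E,E')=\int_0^1\varphi(\theta E+(1-\theta)E')\,d\theta$, we have

$$
\overline M\langle D\rangle=\int_0^1d\theta\;\overline{{\rm Tr}\,X^\dagger\varphi({\cal K}_\theta)X},\qquad {\cal K}_\theta X=\theta H_0X+(1-\theta)XH_0 .
$$

Replacing $H_0$ by $p^2/2m$ changes the self-adjoint operator ${\cal K}_\theta$ by at most $2\Lambda$ in norm. We continue $\varphi$ to the whole axis with comparable bounds. For self-adjoint operators it is known [17] that

$$
\|\varphi({\cal K})-\varphi({\cal K}')\|_{\rm op}\le C\,(\sup|\varphi|\,\sup|\varphi''|)^{1/2}\,\|{\cal K}-{\cal K}'\|_{\rm op}.
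$$

This is the operator Bernstein inequality summed over dyadic frequency bands. Up to an error $CA\Lambda/T$, therefore, $\langle D\rangle$ is the average of $D(p^2/2m,p'^2/2m)$ with the weights $\overline{|X_{ww'}|^2}/\overline M$.

These weights are symmetric and vanish for $w=w'$, so we may take $w\ge w'+1$. Put $\varrho=\max(|w|,|w'|)-\frac12$. Then $|w-\frac12|\le\varrho$ and $|w'+\frac12|\le\varrho$. The two kinetic energies differ from $E_\pm$ by at most $q\varrho(mu+q/2+q\varrho/2)/m$. Together with $|D|\le A$, this gives

$$
|D-D(E_+,E_-)|\le CA\min(1,\;\varepsilon q\varrho/p_r).
$$

By Eq. (9), the total weight of the pairs with $\varrho>R$ is at most $C\nu/GR$. The lower bound in Eq. (2) gives $q\nu/G\le Cp_r$. The average of the last minimum is thus at most $\int_0^1\min(1,C\varepsilon/x)\,dx\le C\varepsilon\ln(2+1/\varepsilon)$. This proves Eq. (32).

The error contains the same factor $G$ as the main term, so the estimate remains useful at arbitrarily strong saturation. For example, near the current peak of a nondegenerate gas with $q\lesssim\sqrt{mT}$, the relative error is small if $\Lambda\ll T$ and $\beta^2\gg\Lambda/T$. No upper limit on $\beta$ is needed.

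## 7. Discussion

For a narrow resonance the current-voltage characteristic has the shape of $j_L(F)$ throughout the crossover. Scattering and trapping change only its height. There are three regimes:

| Regime | Condition | $G$ |
|---|---|---|
| Collisionless | $\min(\beta,\gamma)\ll1$ | $1-\eta$ |
| Classical trapping | $1\ll\beta\ll\gamma$ | of order $1/\beta$ |
| Quantum saturation | $1\ll\gamma\ll\beta$ | $1/2\gamma$ |

The physical reason is that a resonant electron oscillates with the smaller of the frequencies $\Omega_B$ and $2\Lambda/\hbar$. When $\hbar\Omega_B\gg\Lambda$ its orbit covers only two wells and cannot shrink further. The boundary $\Omega_B\tau\sim1$ of the collisionless region in Ref. [1] therefore exists only for $\Lambda\tau\gtrsim\hbar$. The parameter $\sqrt\eta$ is of the same order as the nonlinearity parameter found numerically in Ref. [14], if the wave damping rate there is replaced by $1/\tau$.

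Section 4.2 also explains the sign of the effect. The function $\xi$ is the response that would be found if the populations of the wells were frozen, $f_0=0$. It gives $G=1$ to all orders in $\Lambda$. The whole deviation is the echo $f_1(-0)$ produced by the perturbed populations, and Eq. (22) shows that it is always negative.

That argument does not require $\Gamma_n=1$. It is enough that $\Gamma_n(s)$ be even in $n$ and $s$, positive for $s\ne0$, and locally bounded uniformly in $n$. Consider the classical steady equation for a wave resonance with a linear background distribution,

$$
v\,\partial_xf-\sin x\,\partial_vf=-\nu_K(f-v)+D_v\,\partial_v^2f .
$$

The substitution $f-v=\frac1{2i}\sum_n\int ds\,e^{inx-ivs}f_n(s)$ gives Eq. (17) with $c=s/2$ and $\Gamma_n=\nu_K+D_vs^2$. The absorbed power in units of the Landau value is $1+2f_1(-0)$. Hence any solution with the symmetry and flux properties of Sec. 4.1 absorbs less than the Landau value, at every collision rate. This includes the diffusive model of Refs. [9,13].

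Our results have three limitations. First, they concern the model (10), with one miniband, a constant $\tau$, a uniform electric field and no Hall field. Second, Eq. (32) is informative only for $\Lambda\ll T$. At lower temperature Eqs. (2) and (14) remain valid, but we have not proved that $\langle D\rangle$ reduces to $D(E_+,E_-)$. Third, the constants $C$ have not been evaluated.

## 8. Estimates for experimental samples

We use the parameters quoted in Sec. 2.7 of Ref. [1]. The sample of Choi et al. has $4\Lambda=0.47$ meV and $\tau=0.54\times10^{-13}$ s. This gives $\gamma\approx0.01$, and Eq. (2) shows that $1-G<3\times10^{-4}$ at any magnetic field.

The narrowest-miniband sample of Aristone et al. has $4\Lambda=4$ meV, $l=74$ Å and $\tau=1.7\times10^{-13}$ s. Here $\gamma\approx0.26$, so $G>0.84$ at any field. With $m=0.067m_e$, the classical boundary $\beta=1$ lies near 7 T. The classical strong-field law would give $G\approx0.7$ at 20 T and a further decrease as $1/B$. Within the model, neither sample can enter that regime.

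## 9. Conclusions

We separated from the current in crossed fields an exact saturation factor and found its order of magnitude for every relation between the miniband width, the cyclotron energy and the scattering rate. For a narrow resonance the current is this factor times the collisionless current. The factor is always smaller than unity. It is close to unity if and only if $\Omega_B\tau$ or $\Lambda\tau/\hbar$ is small.

## Appendix A: Proof of Eqs. (8) and (9)

We order the numbers $|w|$, $w\in k+\mathbb Z$, and label the eigenvalues of $h$ by them in the same order. This defines $\epsilon(K)$ for $K>0$, with $|\epsilon(K)-K^2|\le2\lambda$. Let $\psi$ be the normalized eigenvector and ${\rm Var}\,w$ the variance of $w$ in it. Then

$$
{\cal V}=2\int_0^\infty{\rm Var}\,w\;dK,\qquad {\rm Var}\,w\le K^2+4\lambda .
$$

We first prove Eq. (8) together with

$$
\int_{1/2+R}^\infty{\rm Var}\,w\;dK\le C\lambda^2/R . \tag{A1}
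$$

Put $K_0=4(1+\sqrt\lambda)$. For $K\ge K_0$ we have $\epsilon\ge\frac78K^2\ge14\lambda$, and we write $r=\sqrt\epsilon$.

*Level spacing.* Let $K\ge K_0$, and let $y(x)$ solve Eq. (6) with complex $E$, $|E-\epsilon|\le r$. The quantity $W=|y'|^2+(\epsilon+2\lambda\cos x)|y|^2$ obeys $|W'|\le2W$. Hence $|\Delta(E)|\le e^{2\pi}$ in this disk. Cauchy's estimate gives $|\Delta''|\le C/r^2$ for $|E-\epsilon|\le r/2$.

Let $d$ be the distance from $\epsilon$ to the nearest other level with the same $k$. A zero $E_i$ of $\Delta'$ lies between these levels. If $d\le r/2$, Taylor's formula gives

$$
1-|\cos2\pi K|\le|\Delta(\epsilon)-\Delta(E_i)|\le Cd^2/r^2 .
$$

Thus, whether or not $d\le r/2$,

$$
d\ge(1+K)\,|\sin2\pi K|/C . \tag{A2}
$$

The same inequality holds for $\lambda\le1$ and $K\le8$, since $\Delta''$ is bounded on compact sets.

*High levels, $K\ge K_0$.* Let $\sigma={\rm sgn}\,w$. We have $|w-r\sigma|\le|w^2-\epsilon|/r$ and $(w^2-\epsilon)\psi=-V\psi$. Therefore

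$$
{\rm Var}\,w\le\frac{8\lambda^2}{r^2}+2r^2\,{\rm Var}\,\sigma,\qquad {\rm Var}\,\sigma\le\min\Big(1,\frac{|[h,\sigma]\psi|^2}{d^2}\Big).
$$

The commutator $[h,\sigma]$ connects only the two sites with $|w|<1$, and its matrix elements are $\pm2\lambda$. For $i\le K/2$ the eigenvalue equation gives

$$
\max_{|w|\le i}|\psi|\le\frac{5\lambda}{K^2}\max_{|w|\le i+1}|\psi| .
$$

Since $5\lambda/K^2<\frac13$, iteration gives $|[h,\sigma]\psi|\le C\lambda^2K^{-2}3^{-K/2}$. The integral of $\min(1,b^2/\sin^22\pi K)$ over a unit interval is at most $Cb$. By Eq. (A2), the integral of $r^2{\rm Var}\,\sigma$ over a unit interval is then at most $C\lambda^23^{-K/2}$. Hence

$$
\int_{K_1}^\infty{\rm Var}\,w\;dK\le C\lambda^2/K_1\qquad(K_1\ge K_0). \tag{A3}
$$

*Low levels, $K<K_0$.* Let $\lambda_0$ be a small numerical constant. If $\lambda\ge\lambda_0$, these levels contribute at most $C\lambda^{3/2}$. This is at most $C\lambda^2/R$ for $R\le K_0$, and Eqs. (8) and (A1) follow.

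If $\lambda<\lambda_0$, then $K_0\le8$. Let $n/2$ be the multiple of $\frac12$ nearest to $K$. By reflection we may assume that the chain contains $w=K$. The unperturbed energies of the sites $K$ and $K-n$ are at least $\frac12$ away from all other levels. Perturbation theory for this isolated doublet, or single level if $n=0$, is therefore uniform in $K$. Its subspace changes by $O(\lambda)$, and its energies are those of the corresponding block of $h$ up to $O(\lambda^2)$.

We use $|w_{ab}|=|\dot w_{ab}/\omega_{ab}|$ and $\|\dot w\|_{\rm op}\le2\lambda$. Levels outside the doublet contribute $O(\lambda^2)$ to the variance. By Eq. (A2), the partner level contributes at most

$$
C\min\Big(1,\frac{|\dot w_{ab}|^2}{(K-n/2)^2}\Big).
$$

For $n\ge2$ the velocity does not connect the two sites. Then $\dot w_{ab}=O(\lambda^2)$, and the integral over $K$ is $O(\lambda^2)$. For $n=1$ the block of $\dot w$ is $\pm\lambda$ times the Pauli matrix $\sigma_y$, which is invariant under real rotations. Then $|\dot w_{ab}|=\lambda+O(\lambda^2)$. The integral is $O(\lambda)$, and its part with $K>\frac12+R$ is $O(\lambda^2/R)$. Together with Eq. (A3), this proves Eqs. (8) and (A1) and the statements used in Sec. 5.3.

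*Proof of Eq. (9).* In the eigenbasis of $h$ we have $X_{aa}=0$ and $|X_{ab}|\le2|w_{ab}|$. So $\|X\|^2\le C\lambda^2/R_0$, which is sufficient for $R\le16R_0$.

For $R>16R_0$, let $\Pi$ project on the levels with $K\le(1+R)/2$. Equation (A1) gives $\|(1-\Pi)X\|^2\le C\lambda^2/R$. The values of $w^2$ selected by $\Theta_R$ exceed the energies selected by $\Pi$ by at least $(R+R^2)/4$. Following Davis and Kahan [18], we write

$$
\Theta_R\Pi=-\int_0^\infty e^{-\theta w^2}\,\Theta_RV\Pi\,e^{\theta h}\,d\theta .
$$

This gives $\|\Theta_R\Pi\|_{\rm op}\le8\lambda/(R+R^2)\le8R_0/R$. Hence $\|\Theta_R\Pi X\|^2\le C\lambda^2R_0/R^2\le C\lambda^2/R$, and Eq. (9) follows.

## Appendix B: Sum over the gaps

We use the analyticity of the quasimomentum, a standard source of sum rules for Hill's equation [19]. The trace of the resolvent satisfies

$$
g(z)={\rm Tr}\,(h-z)^{-1}=2\int_0^\infty\frac{dK}{\epsilon(K)-z}=2\pi i\,\frac{dK}{dz},\qquad g^2=\frac{\Delta'^2}{\Delta^2-1},
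$$

where $\cos2\pi K(z)=\Delta(z)$.

The function $-\pi^2/g$ has a positive imaginary part in the upper half-plane. It therefore has a spectral representation with a positive measure. There is no linear term, because the function grows only as $|z|^{1/2}$. In the bands $\langle w\rangle^2=(d\epsilon/dK)^2/4$, and the measure is $2\langle w\rangle^2dK$. In the gaps the measure consists of point masses at the zeros of $g$,

$$
\mu_i=\frac{\pi^2}{g'(E_i)}=\pi^2\,\frac{\sqrt{\Delta^2(E_i)-1}}{|\Delta''(E_i)|}.
$$

There is no other singular part, since $1/g$ is continuous up to the rest of the real axis.

Consider $\Psi(z)=zg-{\rm Tr}\,V(h-z)^{-1}+\pi^2/g$ for $z$ below the spectrum. Using $\langle w^2\rangle=\epsilon-\langle V\rangle$, we find

$$
\Psi'(z)=2\int_0^\infty\frac{{\rm Var}\,w\;dK}{(\epsilon-z)^2}-\sum_i\frac{\mu_i}{(E_i-z)^2}. \tag{B1}
$$

The operator $V$ has no diagonal elements. At fixed $\lambda$ and $z\to-\infty$, the expansion of the resolvent therefore gives

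$$
g=\pi|z|^{-1/2}+O(|z|^{-5/2}),\qquad {\rm Tr}\,V(h-z)^{-1}=O(|z|^{-3/2}).
$$

The leading terms in $\Psi$ cancel, and $\Psi=O(|z|^{-3/2})$. We integrate Eq. (B1) from $-\infty$ to $z$, multiply by $\epsilon(0)-z$, and let $z\to-\infty$. The left-hand side tends to zero. Both terms on the right converge monotonically, and we obtain

$$
{\cal V}=\sum_i\mu_i ,
$$

which gives Eq. (28).
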